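\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbar}{\overline{\mathbb{P}}}
\newcommand{\dproj}{\widetilde{\Pi}_I}
\newcommand{\Loc}{\textbf{(Loc)}}
\newcommand{\Green}{\textbf{(Green)}}
\newcommand{\Dens}{\textbf{(Dens)}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Delocalization by a cutoff argument]{Delocalized random eigenvectors of graphs\\ by a cutoff argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burq and Letrouit on the $L^q$-delocalization of random approximate eigenvectors of graphs whose local limit satisfies a Green function bound. A linear cutoff shows that the imaginary part of the Green function is determined, up to a factor $4$, by a ball of radius $h$. This replaces the local law in the original proof, and reduces the admissible length of the spectral window from $(\log h)/h$ to the optimal order $1/h$. The probabilistic step is one integration by parts, which also yields their theorem on random eigenbases of vertex-transitive graphs.
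\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a finite graph with vertex set $V$, $|V|=n$, and adjacency matrix $A(G)$. Norms on $V$ are taken with respect to the counting measure. For $q>2$, a vector with $\|u\|_{L^2}=1$ has $\|u\|_{L^q}\geq n^{\frac1q-\frac12}$, and it is optimally delocalized when the reverse inequality holds up to a constant.

For $I\subset\R$, let $E_I\subset\R^V$ be the span of the eigenvectors of $A(G)$ with eigenvalue in $I$, and let $N(I)=\dim E_I$. When $N(I)\geq1$, we write $\mathbb{P}_I$ for the uniform probability measure on the unit sphere of $E_I$. Burq and Letrouit \cite{BL} showed that $u\sim\mathbb{P}_I$ is delocalized in two situations:
\begin{enumerate}
\item $G$ is \emph{vertex-transitive} and $I$ is a single eigenvalue \cite[Theorem 1.1]{BL};
\item $G$ is locally close to a random tree satisfying a \emph{Green function bound}, and $I$ is a short interval, so that $u$ is an approximate eigenvector \cite[Theorem 1.9]{BL}.
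\end{enumerate}
The first theorem gives that paper its title. The second is the one its authors call their main result, and has by far the longer proof. We prove both at full strength, using nothing beyond the spectral theorem, calculus and elementary probability. The other statements of \cite{BL} are not revisited.

\subsection{Random eigenbases of vertex-transitive graphs}
A random eigenbasis $\mathcal{B}$ of $G$ is obtained by choosing a Haar-distributed orthonormal basis in each eigenspace of $A(G)$, independently. Here is \cite[Theorem 1.1]{BL}, with explicit constants.

\begin{theorem}[Delocalized eigenbases]\label{t:trans}
Let $G$ be vertex-transitive with $n$ vertices, let $\Lambda>0$ and let $q\in[2,+\infty)$. With probability at least $1-n\Lambda^{-q}$,
\begin{equation}\label{e:transq}
\max_{u\in\mathcal{B}}\|u\|_{L^q}\leq\Lambda\sqrt{q}\,n^{\frac1q-\frac12}.
\end{equation}
With probability at least $1-n^{2-\log\Lambda}$,
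\begin{equation}\label{e:transinfty}
\max_{u\in\mathcal{B}}\|u\|_{L^\infty}\leq3\Lambda\Bigl(\frac{\log n}{n}\Bigr)^{\frac12}.
\end{equation}
\end{theorem}

\subsection{Approximate eigenvectors under a Green function bound}
Fix $q\in[2,+\infty)$ and constants $D\geq1$, $L>0$ and $0<c_0\leq1\leq M$. Let $G$ have degrees at most $D$, and let $\Pbar$ be the law of a random rooted graph $(T;o)$ with degrees at most $D$. In \cite{BL}, $T$ is a tree, but this will play no role.

\subsubsection{Assumption on the balls}
For an integer $h\geq1$, we denote by $(T;o)_h$ the rooted ball of radius $h$ around $o$, up to isomorphism. Let $\Pbar^{(h)}$ be its law, and let $\Pbar^{(h)}_G$ be the law of $(G;x)_h$ for $x$ uniform in $V$. We assume that these laws are close in total variation:

\smallskip
\noindent\Loc\quad $d_{\rm TV}\bigl(\Pbar^{(h)}_G,\Pbar^{(h)}\bigr)\leq Lh^{-q/2}$.

\subsubsection{Assumptions on the spectrum}
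For $\Im z>0$ put $R^T(z)=(A(T)-z)^{-1}$. The spectral measure $\mu^{[T;o]}$ is the probability measure on $\R$ defined by
$$
R^T_{oo}(z)=\langle\delta_o,R^T(z)\delta_o\rangle=\int_\R\frac{d\mu^{[T;o]}(s)}{s-z},
$$
and $\overline{\mu}=\E\,\mu^{[T;o]}$ is its mean under $\Pbar$. The same notation is used for $(G;x)$. Given $I_1\subset\R$, we assume:

\smallskip
\noindent\Green\quad $\E\bigl[(\Im R^T_{oo}(\lambda+i\eta))^{q/2}\bigr]\leq M^{q/2}$ for all $\lambda\in I_1$ and $\eta\in(0,1)$.

\smallskip
\noindent\Dens\quad $\overline{\mu}(J)\geq c_0|J|$ for every interval $J\subset I_1$.

\subsubsection{Statement of the result}
Set
\begin{equation}\label{e:constants}
K=\frac{160M}{c_0},\qquad\kappa=\max\Bigl(D,\frac{2L}{c_0}\Bigr).
\end{equation}

\begin{theorem}[Delocalized approximate eigenvectors]\label{t:green}
Assume \Loc, \Green\ and \Dens. Let $I\subset I_1$ be an interval of length at least $2K\kappa/h$. Then $N(I)\geq1$ and, for every $\Lambda>0$,
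$$
\mathbb{P}_I\Bigl(\|u\|_{L^q}\geq\Lambda K\sqrt{q}\,n^{\frac1q-\frac12}\Bigr)\leq\Lambda^{-q}.
$$
\end{theorem}

\begin{remark}
Theorem 1.9 of \cite{BL} concerns a sequence $(G_n)$ with degrees at most $D$ and local weak limit $\Pbar$ supported on trees. It assumes \Loc\ for some $h=h(n)$, a density $\geq c_0$ for $\overline{\mu}$ on $I_1$, the bound \Green\ for some $M$, and in addition a uniform bound on $\E|R^T_{oo}|^2$. Its conclusion is $\mathbb{P}_I(\|u\|_{L^q}\geq\Lambda C'n^{\frac1q-\frac12})\leq\Lambda^{-q}$ for intervals $I\subset I_1$ with $|I|\geq C(\log h)/h$. (It is understood that $h\geq2$, since this threshold vanishes for $h=1$.)

We are free to increase $M$ and decrease $c_0$. So that theorem follows by applying Theorem \ref{t:green} to each $G_n$, with $C=2K\kappa/\log2$ and $C'=K\sqrt q$. The logarithm, the bound on $\E|R^T_{oo}|^2$ and the restriction to trees are thus unnecessary.
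\end{remark}

\subsection{Proof techniques}
Let $\Pi_I$ be the orthogonal projector onto $E_I$, and put
$$
\dproj(x)=\|\Pi_I\delta_x\|_{L^2}^2=\mu^{[G;x]}(I),\qquad\text{so that}\qquad\sum_{x\in V}\dproj(x)=N(I).
$$
As in \cite{BL}, both theorems are reduced to the estimate
\begin{equation}\label{e:flat}
\Bigl(\frac1n\sum_{x\in V}\dproj(x)^{q/2}\Bigr)^{2/q}\leq K^2\,\frac{N(I)}{n}.
\end{equation}
In \cite{BL} the reduction goes through the exact law of $u(x)$, beta integrals and Stirling's formula. We use the divergence theorem instead. For Theorem \ref{t:trans} this is the only change.

The main simplification is in the proof of \eqref{e:flat} under \Green. The argument of \cite{BL} compares Green functions up to a small \emph{additive} error \cite[Corollary 5.5]{Bordenave}, which requires $\Im z\gtrsim(\log h)/h$. It bounds the density of $\overline{\mu}$ with the help of Klein's criterion \cite[Theorem 4.1]{Klein}, and then applies a deconvolution lemma \cite[Lemma 5.3]{Bordenave} to obtain a local law for the eigenvalues of $G$.

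However, \eqref{e:flat} tolerates constant factors, so a \emph{multiplicative} comparison of imaginary parts is enough. Such a comparison takes a few lines, because $\Im R_{xx}$ is a multiple of a squared norm and the triangle inequality applies (Lemma \ref{l:cutoff}). Both sides of \eqref{e:flat} are then controlled by pointwise inequalities between $\mathbf{1}_I$ and Poisson kernels. None of the three imported results is needed, and neither is the local law.

\subsection{Related results}

\subsubsection{Random superpositions}
Averaging over spheres in spectral subspaces goes back to Zelditch \cite{Zelditch} and, for $L^q$ norms, to Burq and Lebeau \cite{BurqLebeau}. For matrices, the passage from the spectral projector to delocalized approximate eigenvectors appears in Shou and van Handel \cite[Proposition 3.1]{SvH}. The moment recursion on the sphere that we use for this step is classical. Sah, Sawhney and Zhao \cite[Theorem 1.4]{SSZ} first proved that vertex-transitive graphs have eigenbases with entries $O(\sqrt{\log n/n})$.

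\subsubsection{Locally tree-like graphs}
The proof in \cite{BL} is modelled on \cite[Theorem 5.8]{Bordenave}, and its hypotheses on those of Anantharaman and Sabri \cite{AS}. We keep from it the standard bound of $\dproj$ by the imaginary part of the resolvent. For regular graphs, Geisinger \cite{Geisinger} had already counted eigenvalues at the scale $1/h$, using orthogonal polynomials and the Chebyshev--Markov--Stieltjes inequalities. For random lifts, Huang and Xu \cite{HX} recently proved a local law at much finer scales, together with delocalization of exact eigenvectors. Their result uses the randomness of the graph, whereas here $G$ is deterministic.

\subsubsection{Cutoffs}
The identity behind Lemma \ref{l:cutoff} is the geometric resolvent identity from the theory of Schr\"odinger operators; see for instance \cite[Lemma 4.2]{AENSS}. Slowly varying cutoffs are used by Loring, Lu and Watson \cite{LLW} to prove locality of a smoothed local density of states. We claim no novelty for these tools. The contribution of this note is the observation that the factor $4$ they provide suffices for the whole theorem.

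\subsection{Organization of the paper}
Section \ref{s:prelim} contains the probabilistic step. Theorem \ref{t:trans} is proved in Section \ref{s:trans} and Theorem \ref{t:green} in Section \ref{s:green}, which ends with an example showing that the scale $1/h$ is optimal.

\section{A preliminary computation}\label{s:prelim}

\begin{lemma}\label{l:sphere}
Let $q\in[2,+\infty)$. Suppose that $N(I)\geq1$ and that \eqref{e:flat} holds for some $K>0$. Then for every $\Lambda>0$,
$$
\mathbb{P}_I\Bigl(\|u\|_{L^q}\geq\Lambda K\sqrt{q}\,n^{\frac1q-\frac12}\Bigr)\leq\Lambda^{-q}.
$$
\end{lemma}

\begin{proof}
Write $m=N(I)$, and let $S$ and $B$ be the unit sphere and the unit ball of $E_I$. Fix $x\in V$ and put $v=\Pi_I\delta_x$, so that $y(x)=\langle y,v\rangle$ for $y\in E_I$. The divergence theorem for the vector field $y\mapsto|y(x)|^{q-2}y(x)\,v$ on $B$, followed by polar coordinates, gives
$$
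\int_S|u(x)|^q\,du=(q-1)\,\dproj(x)\int_B|y(x)|^{q-2}\,dy=\frac{q-1}{m+q-2}\,\dproj(x)\int_S|u(x)|^{q-2}\,du.
$$
(For $m=1$, $du$ is the counting measure on two points.) The fraction is at most $q/m$, and $\E|u(x)|^{q-2}\leq(\E|u(x)|^q)^{1-2/q}$ by H\"older's inequality. Hence $\E|u(x)|^q\leq(q\,\dproj(x)/m)^{q/2}$. Summing over $x$ and using \eqref{e:flat}, we get $\E\|u\|_{L^q}^q\leq(K\sqrt q)^q\,n^{1-q/2}$. Markov's inequality finishes the proof.
\end{proof}

\section{Delocalized eigenbases of transitive graphs}\label{s:trans}

\begin{proof}[Proof of Theorem \ref{t:trans}]
Let $I$ consist of one eigenvalue. The automorphisms of $G$ commute with $\Pi_I$, so $\dproj$ is constant, equal to $N(I)/n$. Thus \eqref{e:flat} holds with $K=1$. Each of the $n$ vectors of $\mathcal{B}$ has law $\mathbb{P}_I$ for such an $I$, so Lemma \ref{l:sphere} and a union bound give \eqref{e:transq}.

For \eqref{e:transinfty} we may assume $n\geq2$ and $\Lambda\geq1$, since the claim is empty otherwise. Apply \eqref{e:transq} with $q=3\log n>2$. We have $\|u\|_{L^\infty}\leq\|u\|_{L^q}$ and $\sqrt q\,n^{1/q}=e^{1/3}\sqrt{3\log n}\leq3\sqrt{\log n}$, while the failure probability is at most $n^{1-3\log\Lambda}\leq n^{2-\log\Lambda}$.
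\end{proof}

\section{$L^q$-delocalization under a Green function bound}\label{s:green}

\subsection{Comparison of Green functions}
For a graph $T$ with degrees at most $D$ and for $\eta=\Im z>0$, we have $\|A(T)\|\leq D$, and the spectral theorem gives
\begin{equation}\label{e:ward}
\|R^T(z)\|\leq\frac1\eta,\qquad\Im R^T_{oo}(z)=\eta\,\|R^T(z)\delta_o\|_{L^2}^2.
\end{equation}

\begin{lemma}\label{l:cutoff}
Let $(G;x)$ and $(T;o)$ be rooted graphs, finite or not, with degrees at most $D$ and such that $(G;x)_h\simeq(T;o)_h$. If $\eta=\Im z\geq D/h$, then
$$
\tfrac14\Im R^T_{oo}(z)\leq\Im R^G_{xx}(z)\leq4\Im R^T_{oo}(z).
$$
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bound. Identify the two balls, so that $x=o$, and view functions supported in the ball as functions on either graph. On $T$, put
$$
f=R^T(z)\delta_o,\qquad\chi(y)=\max\Bigl(0,1-\frac{d(o,y)}{h}\Bigr).
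$$
The function $\chi f$ is supported within distance $h-1$ of the root, so $A(G)$ and $A(T)$ act on it in the same way. Since $\chi(o)=1$,
$$
(A(G)-z)(\chi f)=\delta_x+g,\qquad g(y)=\sum_{y'\sim y}\bigl(\chi(y')-\chi(y)\bigr)f(y'),
$$
where $g$ is computed in $T$ and is supported in the ball. Pointwise, $|g|\leq h^{-1}A(T)|f|$. Hence $\|g\|_{L^2}\leq(D/h)\|f\|_{L^2}\leq\eta\|f\|_{L^2}$, and
$$
\|R^G(z)\delta_x\|_{L^2}=\|\chi f-R^G(z)g\|_{L^2}\leq2\|f\|_{L^2}.
$$
Square this and use \eqref{e:ward}.
\end{proof}

\subsection{Proof of Theorem \ref{t:green}}
By Lemma \ref{l:sphere}, the theorem follows from the next statement.

\begin{proposition}\label{p:flat}
Under the assumptions of Theorem \ref{t:green}, $N(I)\geq1$ and \eqref{e:flat} holds with $K$ given by \eqref{e:constants}.
\end{proposition}

\begin{proof}
Put $p=q/2\geq1$. Let $\lambda$ be the midpoint of $I$, let $t=|I|/2\geq K\kappa/h$, and let
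$$
P_\eta(s)=\frac{\eta}{(s-\lambda)^2+\eta^2}.
$$
For $x$ uniform in $V$ and $(T;o)\sim\Pbar$, consider the random variables
$$
X_\eta=\Im R^G_{xx}(\lambda+i\eta)=\int P_\eta\,d\mu^{[G;x]},\qquad Y_\eta=\Im R^T_{oo}(\lambda+i\eta)=\int P_\eta\,d\mu^{[T;o]}.
$$
Both take values in $[0,1/\eta]$. As $M\geq1$, the bound $\E Y_\eta^p\leq M^p$ of \Green\ therefore holds for all $\eta>0$. Moreover, for $\eta\leq t$, \Dens\ gives
$$
\E Y_\eta\geq\frac1{2\eta}\,\overline{\mu}\bigl((\lambda-\eta,\lambda+\eta)\bigr)\geq c_0.
$$

\smallskip
\emph{Step 1: transfer to $G$.} By \Loc, we can couple $x$ and $(T;o)$ so that $(G;x)_h\simeq(T;o)_h$ outside an event of probability at most $Lh^{-p}$: couple the two balls optimally, then sample $x$ and $(T;o)$ conditionally on their balls. Let $\kappa/h\leq\eta\leq t$. Outside the exceptional event Lemma \ref{l:cutoff} applies, and on it we use $X_\eta,Y_\eta\leq1/\eta$. This yields
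$$
\E X_\eta^p\leq4^p\,\E Y_\eta^p+Lh^{-p}\eta^{-p},\qquad\E Y_\eta\leq4\,\E X_\eta+Lh^{-p}\eta^{-1}.
$$
Since $h\geq1$ and $h\eta\geq\kappa\geq1$, both error terms are at most $L/(h\eta)\leq c_0/2$. As $(4M)^p+c_0/2\leq(5M)^p$, we obtain
\begin{equation}\label{e:transfer}
\frac{c_0}{8}\leq\E X_\eta\leq(\E X_\eta^p)^{1/p}\leq5M\qquad\text{for }\frac{\kappa}{h}\leq\eta\leq t.
\end{equation}

\smallskip
\emph{Step 2: from Poisson kernels to the window.} For every $\eta>0$ we have, on $\R$,
\begin{equation}\label{e:poisson}
\mathbf{1}_I\leq2tP_t,\qquad P_\eta\leq\frac1\eta\,\mathbf{1}_I+\frac{2\eta}{t}\,P_t.
\end{equation}
Indeed, on $I$ we have $P_t\geq1/(2t)$ and $P_\eta\leq1/\eta$. Outside $I$ we have $|s-\lambda|\geq t$, so that $P_t(s)\geq t/(2(s-\lambda)^2)$, while $P_\eta(s)\leq\eta/(s-\lambda)^2$.

Integrating the first inequality of \eqref{e:poisson} against $\mu^{[G;x]}$ gives $\dproj(x)\leq2tX_t$. By \eqref{e:transfer},
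\begin{equation}\label{e:upper}
\Bigl(\frac1n\sum_{x\in V}\dproj(x)^p\Bigr)^{1/p}\leq10Mt.
\end{equation}
Now integrate the second inequality with $\eta=t/K\in[\kappa/h,t]$, and average over $x$. Using \eqref{e:transfer} at the heights $\eta$ and $t$, together with $c_0/8=20M/K$, we find
$$
\frac{20M}{K}\leq\E X_\eta\leq\frac Kt\,\frac{N(I)}{n}+\frac2K\,\E X_t\leq\frac Kt\,\frac{N(I)}{n}+\frac{10M}{K}.
$$
Thus $10Mt\leq K^2N(I)/n$. In particular $N(I)\geq1$, and \eqref{e:upper} gives \eqref{e:flat}.
\end{proof}

\subsection{An example: the scale $1/h$ is optimal}
Let $q>2$ and let $h\geq2$ be even. Take for $G$ the disjoint union of $k$ cycles of length $2h+2$ and one cycle of length $2h+4$, and take $(T;o)=(\Z;0)$. All balls of radius $h$ are paths centred at the root, so the distance in \Loc\ is zero. For $\Z$ we have $|R^{\Z}_{00}(z)|=|z^2-4|^{-1/2}$, and $\overline{\mu}$ has density $\pi^{-1}(4-s^2)^{-1/2}$ on $(-2,2)$. Hence \Green\ and \Dens\ hold on $I_1=(-1,1)$ with $M=1$ and $c_0=1/(2\pi)$.

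The cycle of length $\ell$ has eigenvalues $2\cos(2\pi j/\ell)$, $j\in\Z/\ell\Z$. For $\ell=2h+2\equiv2\pmod4$ they all have modulus at least $2\sin(\pi/\ell)\geq4/\ell\geq1/h$. For $\ell=2h+4$, one of them is $0$. So for $I=(-1/h,1/h)$ the space $E_I$ is nonzero and all its elements are supported on the last cycle. Every unit vector $u\in E_I$ then satisfies
$$
\|u\|_{L^q}\geq(2h+4)^{\frac1q-\frac12},
$$
whereas $n^{\frac1q-\frac12}\to0$ as $k\to\infty$. The length $2K\kappa/h$ in Theorem \ref{t:green} therefore cannot be replaced by $o(1/h)$.

\end{document}
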